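\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\K}{\mathbf K}
\newcommand{\D}{\mathbf D}
\newcommand{\Oc}{\mathbf O}

\title{Polygonal and non-polygonal limiting shapes for a non-abelian sandpile growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the limiting shape of the splitting automaton, the growth model in which a mass $n$ spreads over a background $h$ by Zhang's toppling rule. Fey and Liu found a diamond, a square and an octagon, for three intervals of $h$. Our formula holds for all large $n$, on $\Z^2$ for every $h\in[7/10,1)$, and on $\Z^d$ for every $h\in[1-\frac{d+1}{d(2d+1)},1)$. It expresses the shape through a measure built from simple random walk. The shape is a rational polytope for all $h$ in this range outside a closed set of Hausdorff dimension zero. For uncountably many $h$, among them $h=\sqrt3-1$ in the plane, it is not a polytope. This disproves a conjecture of Fey and Liu in every dimension $d\geq2$. The main step is to show that the automaton, which is not monotone in general, here agrees exactly with a monotone recursion.
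\end{abstract}

\maketitle

\section{Introduction}

Put a real amount of mass $h<1$ on each site of $\Z^d$ except the origin, which gets mass $n\geq1$. In each time step, every site that holds at least $1$ `splits': it hands out everything it has, in equal shares, to its $2d$ neighbors. This is the splitting automaton of Fey and Liu \cite{FL}, with the toppling rule of Zhang \cite{zhang}. Let $\T_t$ be the set of sites that have split by time $t$.

When $h$ is close to $1$, the set $\T_t$ invades the whole lattice. Does $\T_t/t$ converge? Can the limit be computed from $h$, and does it remember $n$? Must it be a polygon?

In \cite[Theorem 3.1]{FL}, the limit is found in three cases. It is a diamond for $h\geq1-\frac1{2d}$. In the plane, it is a square for $7/10\leq h<40/57$ and $4-4h\leq n\leq16-20h$, and an octagon for $5/7\leq h<13/18$ and $n=3$. Each case has its own finite state cellular automaton, and the last one is checked by computer. Conjecture 7.3 of \cite{FL} says that for every $h\in[1-\frac3{4d+2},1)$ and all large $n$, the limiting shape is a polygon (for $d\geq3$, a polytope) determined by $h$ and $d$. We know of no later result on these shapes.

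More is known for the abelian sandpile. Explosions in that model were studied in \cite{FLP}, and Bou-Rabee \cite{BR} proved a shape theorem for them on random backgrounds. His proof uses that the number of topplings obeys a monotone recursion. For monotone growth rules there is also a classical method, which recovers the shape from the speeds of half-spaces; see Willson \cite{willson}, Weinberger \cite{weinberger}, and Gravner and Griffeath \cite{GG}.

The splitting automaton is not monotone in general, because a site that has split before may hold back mass that it receives later. For example, take $d=2$, $h=0.7$ and $n=1.2$. The site $(1,0)$ splits at time $2$. At time $3$ it receives $0.25+0.3+0.3=0.85$, which is too little to split again at time $4$. We will show that for $h\geq1-\frac{d+1}{d(2d+1)}$ and large $n$, this never happens: after its first split, every site splits at every second time step. The emitted mass then does obey a monotone recursion.

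To that recursion we apply the half-space method, and we compute the speeds exactly by the Sparre Andersen--Spitzer identity for random walks. The resulting shape is independent of $n$, as conjectured in \cite{FL}. It is a polytope for almost every $h$, but not for every $h$. As a function of $h$ it is constant on infinitely many intervals. A similar locking, with a devil's staircase of velocities, is known for fronts in piecewise affine coupled map lattices \cite{CAV,CF}.

Section \ref{defs} contains the definitions, and Section \ref{results} the statements. In Section \ref{monotone} we identify the automaton with the monotone recursion. In Section \ref{shapes} we find its limiting shape, and in Section \ref{geometry} we study the geometry of that shape. Section \ref{open} lists what remains open. No proof relies on a computer.

\section{Definitions}\label{defs}

Throughout, $d\geq2$, $0<h<1$ and $n\geq1$. We write
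$$
q=2d,\qquad \alpha=\log\frac1h,\qquad h_d=1-\frac{d+1}{d(2d+1)},
$$
so that $h_2=7/10$. The letters $e$ and $f$ denote elements of $\{\pm e_1,\ldots,\pm e_d\}$. The Euclidean norm is $|\cdot|$, and $\D=\{z\in\R^d:|z|_1\leq1\}$ is the diamond. For a function $g$ on $\Z^d$, let $Pg(x)=\frac1q\sum_{y\sim x}g(y)$.

The {\em splitting automaton} starts from $\eta_0(0)=n$ and $\eta_0(x)=h$ for $x\neq0$. A site $x$ splits at time $t+1$ if $\eta_t(x)\geq1$, and
$$
\eta_{t+1}=\eta_t\mathbf 1_{\{\eta_t<1\}}+P\big(\eta_t\mathbf 1_{\{\eta_t\geq1\}}\big).
$$
Let $u_t(x)$ be the total mass emitted by $x$ at times $1,\ldots,t$. Then $\eta_t=\eta_0+Pu_t-u_t$ and $\T_t=\{x:u_t(x)>0\}$.

\begin{definition}
Let $\K\subset\R^d$ be compact and convex, with the origin in its interior. We call $\K$ the {\em limiting shape} if for every $\epsilon\in(0,1)$ and all large $t$,
$$
(1-\epsilon)\K\subseteq\frac1t\left(\T_t+[-\tfrac12,\tfrac12]^d\right)\subseteq(1+\epsilon)\K .
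$$
\end{definition}

In \cite{FL}, shapes are rescaled to have radius $1$. We always divide by $t$, so that the shape also records the speed of growth.

\begin{definition}
Let $(X_k)_{k\geq0}$ be simple random walk on $\Z^d$ with $X_0=0$. Define a measure on $\R^d$ by
$$
\mu(A)=\sum_{k\geq1}\frac1k\,\PP\Big(\frac{X_k}k\in A\Big),
$$
and let
$$
\K_h=\{z\in\R^d:\ \mu(H)\geq\log(1/h)\text{ for every closed half-space }H\ni z\}.
$$
\end{definition}

In statistical terms, $\K_h$ is a half-space depth region of $\mu$, in the sense of Tukey \cite{tukey}.

Our last definition makes the condition on $n$ explicit. Let $h_d\leq h<1-1/q$. Put $a_0=n$, $b_0=h+n/q$, $S_0=(q-1)b_0$, and for $k\geq1$,
\begin{equation}\label{abS}
a_k=h+\frac{a_{k-1}}q,\qquad b_k=h+\frac{a_k+b_{k-1}}q,\qquad S_k=(q-2)b_k+\frac{a_k+S_{k-1}}q .
\end{equation}
Then $a_k=h^*+(n-h^*)q^{-k}$, where $h^*=qh/(q-1)<1$. Let $m$ be the largest $k$ with $a_k\geq1$.

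\begin{definition}
The mass $n$ is {\em admissible} for $h$ if $m\geq2$ and $S_m\geq q$.
\end{definition}

As we will see, growth along an axis first pauses at the site $me$, and $S_m/q$ is the mass that this site receives just after its first split.

\section{Main results}\label{results}

For $h\geq1-\frac1{2d}$, a single splitting neighbor is enough to make a new site split, and the limiting shape is $\D$ \cite{FL}. In that case $\K_h=\D$ as well, because $\mu(\{e\})=-\log(1-\frac1{2d})\geq\alpha$ for every $e$. Our main result deals with smaller $h$.

\begin{theorem}\label{main}
Let $d\geq2$ and $h_d\leq h<1-\frac1{2d}$.
\begin{enumerate}
\item For every admissible $n$, the limiting shape of the splitting automaton on $\Z^d$ exists and equals $\K_h$.
\item Every sufficiently large $n$ is admissible.
\end{enumerate}
\end{theorem}

The second part takes only a few lines.

\medskip
\noindent{\it Proof of Theorem \ref{main}, part 2}

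By induction, $a_k\geq nq^{-k}$ and $b_k\geq(k+1)nq^{-k-1}$. From $a_m\geq1$ we get $nq^{-m}\geq1-h^*$. Hence $S_m\geq(q-2)(m+1)(1-h^*)/q$. Since $m\to\infty$ as $n\to\infty$, both conditions hold for large $n$.
\qed

\medskip
Next we turn to the question whether the shape is a polytope.

\begin{theorem}\label{polytopes}
Let $d\geq2$.
\begin{enumerate}
\item There is a closed set $E$ of Hausdorff dimension zero such that on $[h_d,1-\frac1{2d})\setminus E$, the shape $\K_h$ is a polytope with rational vertices, and is locally constant in $h$.
\item There are continuum many $h\in[h_d,1-\frac1{2d})$ for which $\K_h$ is not a polytope, with pairwise different shapes. One of them is $h=\sqrt{d^2-1}-d+1$.
\end{enumerate}
\end{theorem}

We have $h_d\geq1-\frac3{4d+2}$, with equality for $d=2$. So Conjecture 7.3 of \cite{FL} is false in every dimension $d\geq2$. In the plane, the existence of the shape and its independence of large $n$ hold in the entire conjectured range, and the full conjecture holds for $h\notin E$.

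Finally, we evaluate the formula in the plane. For $k\geq2$, let
$$
\Oc_k=\{z\in\R^2:|z|_1\leq1,\ |z|_\infty\leq1-1/k\}.
$$
This is the square $[-\frac12,\frac12]^2$ for $k=2$, and an octagon for $k\geq3$. Let $\Oc$ be the octagon of \cite{FL}, which in our scaling has vertices $(\pm\frac35,0)$, $(0,\pm\frac35)$ and $(\pm\frac12,\pm\frac12)$. Let $r_k$, $\rho_k$ and $\rho$ be the unique solutions in $(0,1)$ of
$$
4r_k=1+r_k^k,\qquad 4\rho_k=(1+\rho_k^k)^2,\qquad 4\rho=1+\rho^2+\rho^3+\rho^5 .
$$

\begin{theorem}\label{planar}
Let $d=2$ and $7/10\leq h<3/4$.
\begin{enumerate}
\item For every $k\geq2$, we have $\K_h=\Oc_k$ if and only if $\frac{1-r_k}{4r_k}\leq h\leq1-\rho_k$. These $h$ form an interval of positive length.
\item If $h\leq1-\rho_2=0.7044\ldots$, then the limiting shape is the square $\Oc_2$ for every $n\geq4-4h$.
\item If $5/7\leq h\leq1-\rho=0.7256\ldots$, then $\K_h=\Oc$, and $n=3$ is admissible. For larger $h$, we have $\K_h\neq\Oc$.
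\end{enumerate}
\end{theorem}

For example, $\Oc_3$ occurs for $0.7338\ldots\leq h\leq0.7412\ldots$. Parts 2 and 3, with Theorem \ref{main}, contain the two planar cases of \cite[Theorem 3.1]{FL}. They replace the upper endpoints $40/57=0.7017\ldots$ and $13/18=0.7222\ldots$ by the sharp ones. The bound on $n$ in part 2 is also sharp, since for smaller $n$ only the origin splits.

\section{The monotone recursion}\label{monotone}

Let $F(s)=s$ for $s\geq1$, and $F(s)=0$ for $s<1$. Define
\begin{equation}\label{rec}
v_0=0,\qquad v_{t+1}(x)=F\big(\eta_0(x)+Pv_t(x)\big).
\end{equation}
This is the emitted mass in a model where a site, once it has split, passes on whatever it receives. Since $F$ is nondecreasing, $v_t$ is nondecreasing in $t$. Moreover,
\begin{equation}\label{uleqv}
u_t\leq v_t\quad\text{for all }t.
\end{equation}
This follows by induction, because $u_{t+1}(x)$ equals $F(\eta_0(x)+Pu_t(x))$ if $x$ splits at time $t+1$, and $u_t(x)$ otherwise. In this section we prove:

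\begin{proposition}\label{equal}
If $h_d\leq h<1-1/q$ and $n$ is admissible, then $u_t=v_t$ for all $t$.
\end{proposition}

For the whole section, assume that $h_d\leq h<1-1/q$ and $n\geq q(1-h)$. The latter says that $m\geq1$. With $\kappa=1/(q+1)$, the inequality $h\geq h_d$ gives
\begin{equation}\label{hd}
h+\frac2q\ \geq\ 1+\kappa\ \geq\ q(1-h).
\end{equation}

We will use three properties of $v$, all of which hold for $u$ too:
\begin{itemize}
\item[(P1)] $v_t(x)$ is nondecreasing in $t$, with values in $\{0\}\cup[1,\infty)$;
\item[(P2)] if $v_t(x)=0$, then $v_{t+1}(x)=F(\eta_0(x)+Pv_t(x))$;
\item[(P3)] if $v_t(x)\neq v_{t-1}(x)$, then $t-|x|_1$ is odd and positive.
\end{itemize}
For (P3), note that only the origin changes at time $1$, and that a change at a later time requires a change at a neighbor one step earlier.

Let $\tau(x)=\inf\{t:v_t(x)>0\}$. If this is finite, let $a(x)=v_{\tau(x)}(x)\geq1$. By (P3), the finite values of $\tau$ at neighboring sites have opposite parity. By (P2),
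\begin{equation}\label{push}
\text{if } v_t(x)\geq q(1-h),\text{ then }\tau(y)\leq t+1\text{ for all }y\sim x .
\end{equation}
A {\em parent} of $x$ is a neighbor $y$ with $\tau(y)<\tau(x)<\infty$. The origin has no parent, and every other site with finite $\tau$ has at least one. We call $x$ a {\em tip} with {\em direction} $e$ if $x-e$ is its only parent. Such a tip is {\em blocked} if $\tau(x+e)>\tau(x)+1$.

\begin{lemma}\label{front}
Let $\tau(x)=t<\infty$.
\begin{enumerate}
\item If $x$ is not a tip, then all its neighbors have $\tau\leq t+1$. If in addition $x\neq0$, then $a(x)\geq1+\kappa$.
\end{enumerate}
Now let $x$ be a tip with direction $e$ and parent $y=x-e$, and let $f\perp e$.
\begin{enumerate}
\setcounter{enumi}{1}
\item All neighbors of $y$ have $\tau\leq t$. The site $x+f$ is not a tip, and $\tau(x+f)=t+1$. If $x$ is blocked, then $\tau(x+e)=t+3$, and $x+e+f$ is a parent of $x+e$.
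\item We have $\tau(y)=t-1$. If $y$ is a tip, then its direction is $e$.
\item If $y+f$ is a parent of $y$, then $y+f$ is a blocked tip with direction $e$, and $\tau(y+f)=t-2$.
\end{enumerate}
The same statements hold when all notions are defined from $u$ instead of $v$.
\end{lemma}

\begin{proof}
We use only (P1)--(P3).

(1) A site with two parents has $a(x)\geq h+2/q$, and $a(0)=n$. Apply \eqref{hd} and \eqref{push}.

(2) Since $1\leq a(x)=h+v_{t-1}(y)/q$, the first claim follows from \eqref{push}. Thus $x+f$ has two neighbors with $\tau\leq t$, namely $x$ and $y+f$, and so $\tau(x+f)\leq t+1$. As $x+f$ is not a parent of $x$, equality holds, and $x+f$ has two parents. By (1), $\tau(x+e\pm f)\leq t+2$. Hence $\tau(x+e)\leq t+3$, and the last claim follows by parity.

Parts (1) and (2) together show:
\begin{equation}\label{gap}
\text{if }\tau(z+e)>\tau(z)+1,\text{ then $z$ is a blocked tip with direction $e$.}
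\end{equation}

(3) If $\tau(y)<t-1$, then $y$ is blocked with direction $e$, and by (2) the site $x+f$ is a second parent of $x$. So $\tau(y)=t-1$. If $y$ is a tip, its direction is not $-e$, because $x$ is not a parent of $y$. It is not orthogonal to $e$ either, because then by (2) the site $x$ would not be a tip.

(4) We have $\tau(y+f)\leq t-2$ and $\tau(y+f+e)=t+1$. Apply \eqref{gap} and (2).
\end{proof}

In particular, $\tau$ increases by at most $3$ along an edge, so
\begin{equation}\label{linear}
\tau(x)\leq3|x|_1+1\quad\text{for all }x .
\end{equation}

The next lemma is a discrete form of Alexandrov's reflection argument. See \cite{AS} for its use in another sandpile model.

\begin{lemma}\label{reflect}
If $y$ and $y'$ have a common neighbor and $|y|\leq|y'|$, then $v_t(y)\geq v_t(y')$ for all $t$, and hence $\tau(y)\leq\tau(y')$.
\end{lemma}

\begin{proof}
Let $y\neq y'$. The hyperplane bisecting these points has the form $z_i=c$ or $z_i\pm z_j=c$, with $c\in\Z$. So the reflection $R$ in it is an automorphism of the lattice, and no edge joins its two open sides. Let $\Pi$ be the closed side containing $y$. It contains the origin, so $\eta_0(z)\geq\eta_0(Rz)$ for $z\in\Pi$. Now $v_t(z)\geq v_t(Rz)$ for all $z\in\Pi$, by induction in $t$. Indeed, on the hyperplane there is nothing to prove, and any other site of $\Pi$ has all its neighbors in $\Pi$, so that \eqref{rec} preserves the inequality.
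\end{proof}

From here on, let $n$ be admissible. Put $w_t=v_t-v_{t-1}$. By \eqref{rec},
\begin{equation}\label{heat}
w_{t+1}(x)=Pw_t(x)\quad\text{whenever }\tau(x)\leq t .
\end{equation}
We say that $x$ {\em stalls} at time $t$ if $t-\tau(x)$ is even and nonnegative, but $w_t(x)<1$. We want to show that no site ever stalls. The only danger comes from blocked tips, which are refilled by $q-1$ neighbors instead of $q$. For a tip $x$ with direction $e$ and $\tau(x)=t$, we therefore consider
$$
S(x)=w_{t+1}(x-e)+\sum_{f\perp e}a(x+f).
$$
If the parent $y=x-e$ is a tip too, then \eqref{heat} and Lemma \ref{front} give
\begin{equation}\label{Srec}
w_{t+1}(y)=\frac{a(x)+S(y)}q .
\end{equation}

We first look at the start of the growth. By (P3), $v_{k+1}(ke)=F(h+v_k((k-1)e)/q)$ for $k\geq1$. So $\tau(ke)=k+1$ exactly when $0\leq k\leq m$, and then $a(ke)=a_k$. We call the sites $ke$ with $1\leq k\leq m$ the {\em initial tips}. Among them, only the sites $me$ are blocked. By (P3) again, the parents of $ke+f$ are $ke$ and $(k-1)e+f$, so $a(ke+f)=b_k$ for $1\leq k\leq m$ and $f\perp e$. Using $w_3(0)=a_1=(a_1+S_0)/q$ and \eqref{Srec}, we get $S(ke)=S_k$. Thus admissibility gives
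\begin{equation}\label{initial}
S(me)\geq q .
\end{equation}

In the plane we need one more observation.

\begin{lemma}\label{corner}
Let $d=2$ and $f\perp e$. If $y+e$ and $y+f$ are both tips with parent $y$, then $y=0$.
\end{lemma}

\begin{proof}
Take a counterexample with $\tau(y)$ minimal. By Lemma \ref{front}(3), $y$ is not a tip, so its parents are $y-e$ and $y-f$. By Lemma \ref{front}(4), these are blocked tips with directions $f$ and $e$, respectively. Both have the parent $y-e-f$, which by minimality is the origin. Then the initial tip $e$ is blocked, contradicting $m\geq2$.
\end{proof}

The following lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $x$ be a tip that is not initial, and let $\tau(x)=t$. If no site stalls up to and including time $t+1$, then $S(x)\geq q$.
\end{lemma}

\begin{proof}
We use induction in $t$. Let $e$ be the direction of $x$, and $y=x-e$. By Lemma \ref{front}(3), $y$ is neither the origin nor an initial tip. We start with two estimates, for $f\perp e$.

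Suppose that $y+f$ is a parent of $y$. By Lemma \ref{front}(4), it is a blocked tip with $\tau(y+f)=t-2$. It does not stall at time $t$, so $v_t(y+f)\geq2$. By Lemma \ref{front}(2), the site $x+f$ has at least $q-2$ further parents. Hence
\begin{equation}\label{big}
a(x+f)\geq h+1\quad\text{if $y+f$ is a parent of $y$.}
\end{equation}
Suppose instead that $\tau(y+f)=t$ and that $y+f$ is not a tip. Then $a(x)+a(y+f)\geq2+\kappa$. By \eqref{hd} and the identity $\kappa+\kappa/q=1/q$,
\begin{equation}\label{small}
a(x+f)\geq1+\frac1q\quad\text{if $\tau(y+f)=t$ and $y+f$ is not a tip.}
\end{equation}

\smallskip
\noindent{\it Case 1: $y$ is not a tip.}
Then $y$ has a parent $y+f$ with $f\perp e$. If $d\geq3$, we use \eqref{big} for this $f$, Lemma \ref{front}(1) for the other $q-3$ terms of the sum, and $w_{t+1}(y)\geq1$. This gives
$$
S(x)\geq1+(h+1)+(q-3)(1+\kappa)=q-(1-h)+(q-3)\kappa\geq q,
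$$
because $1-h\leq(1+\kappa)/q\leq2\kappa$.

Let $d=2$. If $y-f$ is also a parent of $y$, then $S(x)\geq1+2(h+1)>4$. Otherwise $\tau(y-f)=t$, and $y-f$ is not a tip by Lemma \ref{corner}. So $a(y-f)\geq6/5$, and $a(x-f)\geq5/4$ by \eqref{small}. All neighbors of $y$ have $\tau\leq t$, and hence $w_t\geq1$. By \eqref{heat}, $w_{t+1}(y)\geq(3+6/5)/4$. Therefore
$$
S(x)\geq\frac{21}{20}+\frac{17}{10}+\frac54=4 .
$$

\smallskip
\noindent{\it Case 2: $y$ is a tip, and $\tau(x+2f_0)\leq t$ for some $f_0\perp e$.}
By the induction hypothesis and \eqref{Srec}, $w_{t+1}(y)\geq1+1/q$. By Lemma \ref{front}(2) applied to $y$, the estimate \eqref{small} holds for all $f\perp e$. For $f=f_0$ it improves by $1/q$, because $x+2f_0$ is a third parent of $x+f_0$. Hence
$$
S(x)\geq(q-1)\Big(1+\frac1q\Big)+\frac1q=q .
$$

\smallskip
\noindent{\it Case 3: $y$ is a tip, and $\tau(x+2f)>t$ for all $f\perp e$.}
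If $x\cdot f\leq-1$ for some $f\perp e$, then $|x+2f|\leq|x|$, which Lemma \ref{reflect} rules out. So $x=ke$ for an integer $k$. We have $k\geq1$, since otherwise that lemma would make $x+e$ a parent of $x$. We will show that the axis has only just moved ahead of the parallel lines at distance two, so that the sites beside it still carry extra mass.

Let $i$ be the largest integer below $k$ such that $ie$ is not a tip, and put $r=t-k$. By Lemma \ref{front}(3), the sites $(i+1)e,\ldots,ke$ are tips with direction $e$, and
$$
\tau(je)=r+j\quad\text{for }i\leq j\leq k .
$$
Since $x$ is not initial, $r\geq3$, and so $m+1\leq i\leq k-2$. The site $ie$ has a parent off the axis. By symmetry, $ie+f$ is a parent of $ie$ for every $f\perp e$. Fix such an $f$. By Lemma \ref{front}(4) and (2), and by \eqref{big} for the tip $(i+1)e$,
\begin{equation}\label{start}
\tau(ie+f)=r+i-1,\qquad\tau(ie+2f)=r+i,\qquad a((i+1)e+f)\geq h+1 .
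\end{equation}

Let $J=\{j\geq0:\tau(je+2f)\leq r+j\}$. Then $i\in J$ and $k\notin J$. Also $0\in J$, because $m\geq2$ gives $\tau(2f)=3$. For $j\geq2$, no neighbor of $je+2f$ is closer to the origin than $(j-1)e+2f$, so by Lemma \ref{reflect} that site is a parent of $je+2f$. Hence $j\in J$ implies $j-1\in J$. Thus $J=\{0,\ldots,\ell\}$ with $i\leq\ell\leq k-1$.

We claim that $\ell=k-1$. For $0\leq j\leq\ell$, put
$$
A_j=v_{r+j}(je),\qquad B_j=v_{r+j-1}(je+f),\qquad C_j=v_{r+j}(je+2f)>0 .
$$
By \eqref{rec} and symmetry, $A_0=n+B_0$ and $C_0\geq h+B_0/q$. Lemma \ref{reflect} gives $v_{r+j-1}((j+1)e)\leq B_j$. So for $1\leq j\leq\ell$,
$$
A_j\leq h+\frac{A_{j-1}+(q-1)B_j}q,\qquad C_j\geq h+\frac{C_{j-1}+B_j}q .
$$
The numbers $D_j=q(C_j-h)-A_j$ therefore satisfy $D_0\geq-n$ and $D_j\geq(D_{j-1}+B_j)/q$. By \eqref{start} we have $B_i\geq1$, so
$$
q^\ell D_\ell\geq-n+\sum_{j=1}^\ell q^{j-1}B_j\geq-n+q^m .
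$$
The right side is positive, because $h+nq^{-m}\leq a_m<q(1-h)<1+h$. Since $(\ell+1)e$ is a tip with parent $\ell e$, we obtain
$$
a((\ell+1)e)=h+\frac{A_\ell}q\leq C_\ell<q(1-h).
$$
The last inequality holds by \eqref{push}, as $\ell+1\notin J$. If $\ell+2\leq k$, then $a((\ell+2)e)=h+a((\ell+1)e)/q<1$, which is impossible. This proves the claim.

It follows that for $i+2\leq j\leq k-1$, the site $je+f$ has the three parents $je$, $je+2f$ and $(j-1)e+f$. By \eqref{hd},
$$
a(je+f)\geq1+\kappa+\frac{a((j-1)e+f)}q .
$$
Let $\gamma=\frac{2q+1}{q^2-1}$. Then $\gamma=\kappa+(1+\gamma)/q$ and $\gamma\leq3/5<h$. Starting from \eqref{start}, we get $a(je+f)\geq1+\gamma$ for $i+1\leq j\leq k-1$. In particular $a(y+f)\geq1+\gamma$, for every $f\perp e$. Consequently $a(x+f)\geq1+\kappa+\gamma/q$, and by \eqref{heat}, $w_{t+1}(y)\geq1+(q-2)\gamma/q$. Adding up,
$$
S(x)\geq q-1+(q-2)\Big(\kappa+\frac{2\gamma}q\Big)=q+\frac{q-4}{q(q-1)}\geq q .
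$$
\end{proof}

\noindent{\it Proof of Proposition \ref{equal}}

Suppose that the earliest stall occurs at time $t+2$, at the site $x$. Then $\tau(x)\leq t$. If all neighbors of $x$ had $\tau\leq t+1$, then \eqref{heat} would give $w_{t+2}(x)\geq1$. So by \eqref{gap} and Lemma \ref{front}(2), $x$ is a blocked tip with $\tau(x)=t$, and $w_{t+2}(x)=S(x)/q$. This is at least $1$, by \eqref{initial} or Lemma \ref{key}. We conclude that no site stalls. Together with (P3), this shows that each $w_t(x)$ is either $0$ or at least $1$.

Now assume $u_t=v_t$. If $v_t(x)=0$, then $u_{t+1}(x)=v_{t+1}(x)$ by (P2). If $v_t(x)>0$, then
$$
\eta_t(x)=\eta_0(x)+Pv_t(x)-v_t(x)=w_{t+1}(x).
$$
This is $0$ or at least $1$, so $x$ emits exactly $w_{t+1}(x)$ at time $t+1$. Hence $u_{t+1}=v_{t+1}$.
\qed

\section{The limiting shape}\label{shapes}

In this section, we prove part 1 of Theorem \ref{main}. We need the following identity of Sparre Andersen and Spitzer; see \cite[Section XII.7]{feller}. Let $(Y_k)$ be a real random walk with i.i.d.\ steps and $Y_0=0$. Let $I$ be $[0,\infty)$ or $(0,\infty)$, and $T=\inf\{k\geq1:Y_k\in I\}$. Then for $0<s\leq1$, with the value $\infty$ allowed,
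\begin{equation}\label{spitzer}
\exp\Big(\sum_{k\geq1}\frac{s^k}k\PP(Y_k\in I)\Big)=\sum_{k\geq0}s^k\,\PP(Y_1,\ldots,Y_k\in I)=\frac1{1-\EE[s^T;T<\infty]} .
\end{equation}

We begin with some facts about $\mu$. It is carried by $\D$, and every rational point of $\D$ is an atom: write the point as $x/k$, with $k$ and all coordinates of $x$ even. For $|\theta|=1$, let $H(\theta,c)=\{z:\theta\cdot z\geq c\}$. If $c\leq0$, then $\mu(H(\theta,c))=\infty$ by symmetry of the walk. If $c>0$, then this measure is finite, by Hoeffding's inequality
\begin{equation}\label{hoeffding}
\PP(\theta\cdot X_k\geq ck)\leq\exp(-c^2k/2).
\end{equation}
So an inequality $\mu(H(\theta,c))<\alpha$ survives a small decrease of $c$. The complement of $\K_h$ is therefore the union of the {\em interiors} of the closed half-spaces $H$ with $\mu(H)<\alpha$. In particular, $\K_h$ is a compact convex subset of $\D$. It has the symmetries of $\D$, and it is nondecreasing in $h$.

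\begin{lemma}\label{openhalf}
If $G$ is an open half-space with $\mu(G)\leq\alpha$, then $G\cap\K_h=\emptyset$.
\end{lemma}

\begin{proof}
Write $G=\{y:\theta\cdot y>c\}$. Then $c\geq0$, as $\mu(G)$ is finite. For $z\in G\cap\D$, the slab $\{y:c<\theta\cdot y<\theta\cdot z\}$ meets the interior of $\D$, so it has positive measure. Hence $\mu(H(\theta,\theta\cdot z))<\alpha$.
\end{proof}

The outer bound comes from comparison with a traveling wave. It holds for all $h\in(0,1)$ and $n\geq1$.

\begin{lemma}\label{outer}
For every neighborhood $U$ of $\K_h$, we have $\{x:v_t(x)>0\}\subseteq tU$ for all large $t$.
\end{lemma}

\begin{proof}
Let $\mu(H(\theta,c))<\alpha$, so that $c>0$. We will find $L$ such that
\begin{equation}\label{wall}
v_t(x)=0\quad\text{whenever }\theta\cdot x>ct+L .
\end{equation}
This suffices. The points $x/t$ with $v_t(x)>0$ lie in $\D$, and by \eqref{wall} none of their limit points as $t\to\infty$ is interior to such a half-space. So all limit points lie in $\K_h$.

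Put $Y_k=\theta\cdot X_k-ck$, and
$$
\phi(r)=h\sum_{k\geq0}\PP(r+Y_j\geq0\text{ for }0\leq j\leq k).
$$
This is finite by \eqref{hoeffding}, nondecreasing, and zero for $r<0$. For $r\geq0$ it satisfies $\phi(r)=h+\EE\phi(r+Y_1)$. By \eqref{spitzer}, $\phi(0)=h\exp\mu(H(\theta,c))<1$. Since $\EE Y_1<0$, there is a $\lambda>0$ with $\zeta=\EE\exp(\lambda Y_1)<1$. Let $\delta=1-\phi(0)$ and $\psi(r)=\phi(r)+\delta\exp(\lambda r)$. Choose $L>0$ with $\delta(1-\zeta)\exp(\lambda L)\geq n$.

We show by induction that $v_t(x)\leq\psi(L+ct-\theta\cdot x)$. This is clear for $t=0$. Assume it for $t$, and let $r=L+c(t+1)-\theta\cdot x$. Then
$$
Pv_t(x)\leq\EE\psi(r+Y_1)=\EE\phi(r+Y_1)+\delta\zeta\exp(\lambda r).
$$
If $r\geq0$, we get
$$
v_{t+1}(x)\leq\psi(r)-\delta(1-\zeta)\exp(\lambda r)+(n-h)\mathbf 1_{\{x=0\}}\leq\psi(r).
$$
If $r<0$, then $x\neq0$ and $h+Pv_t(x)<h+\EE\phi(Y_1)+\delta=1$, so $v_{t+1}(x)=0$. This completes the induction, and also proves \eqref{wall}.
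\end{proof}

Applying this lemma together with \eqref{linear} at $h=h_d$, we find
\begin{equation}\label{interior}
\tfrac13\D\subseteq\K_{h_d}\subseteq\K_h\quad\text{for }h\geq h_d .
\end{equation}

For the inner bound, we show that a large ball on which $v$ is positive can travel with any velocity in the interior of $\K_h$.

\begin{lemma}\label{inner}
Let $h_d\leq h<1-1/q$ and $n\geq q(1-h)$. Let $Z$ be a compact subset of the interior of $\K_h$. There are $R\geq d$ and $t_0$ such that $v_{t_0+t}(x)>0$ whenever $t\geq0$, $z\in Z$ and $|x-tz|\leq R$.
\end{lemma}

\begin{proof}
Let $z\in Z$ and $|\theta|=1$. The open half-space $\{y:\theta\cdot(y-z)>0\}$ meets $\K_h$, so by Lemma \ref{openhalf} its measure exceeds $\alpha$. Consider the events
$$
\Gamma_k=\{\theta\cdot(X_j-jz)>1/N\text{ for }1\leq j\leq k\}.
$$
By \eqref{spitzer} and monotone convergence, for large $N$ we have
\begin{equation}\label{surplus}
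h\sum_{k=0}^N\PP(\Gamma_k)>1 .
\end{equation}
The left side is nondecreasing in $N$ and lower semicontinuous in $(z,\theta)$. By compactness, a single $N\geq d$ works for all $(z,\theta)$. Put $R=2N^3$. If $|\xi|\leq2N$, $\theta\cdot\xi>1/N$ and $0\leq r\leq R$, then
\begin{equation}\label{ball}
|r\theta-\xi|^2\leq r^2-2r/N+4N^2\leq R^2 .
\end{equation}
By convexity, it is enough to check the second inequality at $r=0$ and $r=R$.

By \eqref{linear}, there is a $t_0$ such that $v_{t_0}(x)>0$ for all $|x|\leq R+N$. This proves the lemma for $t\leq N$. We continue by induction. Let $t>N$ and $x-tz=r\theta$, with $0\leq r\leq R$ and $|\theta|=1$. For $1\leq k\leq N$, on the event $\Gamma_k$ we have $|x-X_k-(t-k)z|\leq R$, by \eqref{ball} with $\xi=X_k-kz$. On that event $v_{t_0+t-k}(x-X_k)$ is therefore positive, and hence at least $h+Pv_{t_0+t-k-1}(x-X_k)$. Put
$$
M_k=\EE[v_{t_0+t-k}(x-X_k);\Gamma_k]\quad(1\leq k\leq N),\qquad M_{N+1}=0 .
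$$
The Markov property gives $M_k\geq h\PP(\Gamma_k)+M_{k+1}$. By \eqref{surplus},
$$
h+Pv_{t_0+t-1}(x)\geq h+M_1>1,
$$
so $v_{t_0+t}(x)>0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}, part 1}

By Proposition \ref{equal}, $\T_t=\{x:v_t(x)>0\}$. By \eqref{interior}, the origin is interior to $\K_h$. Lemma \ref{outer} with $U=(1+\epsilon/2)\K_h$ gives the outer inclusion. Lemma \ref{inner} with $Z=(1-\epsilon/2)\K_h$ gives $(t-t_0)Z\subseteq\T_t+[-\frac12,\frac12]^d$ for $t\geq t_0$, and hence the inner inclusion.
\qed

\section{Polygonal and non-polygonal shapes}\label{geometry}

In this section, we prove Theorems \ref{polytopes} and \ref{planar}. Throughout, $h\geq h_d$.

\medskip
\noindent{\it Proof of Theorem \ref{polytopes}, part 1}

Let $c_0=1/(3\sqrt d)$, and let $\mathcal H$ be the family of all $H(\theta,c)$ with $c\geq c_0$. Let $\Lambda$ be the closure of $\{\mu(H):H\in\mathcal H\}$, and $E=\{\exp(-s):s\in\Lambda\}$. By \eqref{hoeffding}, both sets are compact.

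Let $\mu_N$ be the sum of the first $N$ terms in the definition of $\mu$. By \eqref{hoeffding}, we have $0\leq\mu(H)-\mu_N(H)\leq\epsilon_N$ for all $H\in\mathcal H$, where $\epsilon_N$ decays exponentially. The measure $\mu_N$ has at most $M=N(2N+1)^d$ atoms. Half-spaces have Vapnik--Chervonenkis dimension $d+1$, so by Sauer's lemma \cite{sauer} they cut out at most $(M+1)^{d+1}$ subsets of these atoms. Thus $\Lambda$ is covered by polynomially many closed intervals of length $\epsilon_N$. It follows that $\Lambda$ and $E$ have Hausdorff dimension zero.

Let $h\notin E$, and let $\delta>0$ be the distance from $\alpha$ to $\Lambda$. Take $N$ with $\epsilon_N<\delta$, and let $|\alpha'-\alpha|<\delta$. For $H\in\mathcal H$, the conditions
$$
\mu(H)<\alpha,\qquad\mu(H)<\alpha',\qquad\mu_N(H)<\alpha
$$
are equivalent. By \eqref{interior}, each $H(\theta,c_0)$ meets $\K_h$. So all three conditions fail for it, and hence also for every closed half-space outside $\mathcal H$.

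The equivalence of the first two conditions shows that $\K_h$ is locally constant. By the third condition and the separation theorem, $\K_h$ is the intersection of the convex hulls of those sets $A$ of atoms of $\mu_N$ for which $\mu_N(\R^d\setminus A)<\alpha$. This is a finite intersection of rational polytopes.
\qed

\medskip
For the remaining proofs we need two lemmas. Let $z_\beta=(1-\beta)e_1+\beta e_2$, a point on an edge of $\D$.

\begin{lemma}\label{edge}
For $0\leq\beta\leq1/2$, we have $z_\beta\in\K_h$ if and only if $\mu([e_1,z_\beta])\geq\alpha$.
\end{lemma}

\begin{proof}
A closed half-space that contains $z_\beta$ contains one of the segments $[e_1,z_\beta]$ and $[z_\beta,e_2]$. By symmetry, the second has at least the measure of the first. So the condition is sufficient.

For $M\geq1$, the half-space $H_M=\{y:M(y_1+y_2-1)\geq y_2-\beta\}$ contains $z_\beta$. It misses the origin, so its measure is finite. As $M\to\infty$, the sets $H_M\cap\D$ decrease to $[e_1,z_\beta]$. So the condition is necessary.
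\end{proof}

\begin{lemma}\label{facet}
Suppose that $\K_h$ is a polytope, and let $G$ be the open half-space beyond one of its facets. Then $\mu(G)\leq\alpha$.
\end{lemma}

\begin{proof}
Take $p$ in the relative interior of the facet, and points $p_i\notin\K_h$ converging to $p$. There are unit vectors $\theta_i$ such that $H_i=H(\theta_i,\theta_i\cdot p_i)$ has measure less than $\alpha$. We may assume that $\theta_i\to\theta$. Each $H_i$ misses $\K_h$, so $\theta\cdot(y-p)\leq0$ for all $y\in\K_h$. Hence $\theta$ is the outer normal of the facet. Every point of $G$ then lies in $H_i$ for large $i$, and Fatou's lemma gives $\mu(G)\leq\alpha$.
\end{proof}

\noindent{\it Proof of Theorem \ref{polytopes}, part 2}

For $0<\beta\leq1/2$, let $I_\beta=[e_1,z_\beta)$ be the half-open segment, and put $h(\beta)=\exp(-\mu(I_\beta))$. Since all rational points of $\D$ are atoms, $h(\beta)$ is strictly decreasing, and $h(\beta)<\exp(-\mu(\{e_1\}))=1-1/q$.

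We first compute $h(1/2)$. We have
$$
\mu([e_1,e_2])=\sum_{k\geq1}\frac{d^{-k}}k=\log\frac d{d-1},
$$
and, by the series $\sum_{j\geq1}\frac1{2j}\binom{2j}js^j=\log\frac2{1+\sqrt{1-4s}}$ at $s=q^{-2}$,
$$
\mu(\{z_{1/2}\})=\log\frac{2d}{d+\sqrt{d^2-1}} .
$$
By symmetry, the difference of these numbers is $2\mu(I_{1/2})$. So
$$
h(1/2)^2=2(d-1)\big(d-\sqrt{d^2-1}\big)=\big(\sqrt{d^2-1}-d+1\big)^2 .
$$
The inequality $h(1/2)\geq h_d$ is equivalent to $(d^2-1)(d+1)^2\geq d^4$, which holds for $d\geq2$. Thus all $h(\beta)$ lie in the required range.

Fix $h=h(\beta)$. By Lemma \ref{edge}, $\K_h$ contains $z_\beta$ but no point of $I_\beta$. In particular, different $\beta$ give different shapes. Suppose that $\K_h$ is a polytope. Then the open half-space $G$ beyond some facet contains points of $I_\beta$ arbitrarily close to $z_\beta$. As $z_\beta\notin G$, it follows that $I_\beta\subseteq G$. Since $G$ is open and contains $e_1$, it also contains a rational point of the interior of $\D$. Hence $\mu(G)>\mu(I_\beta)=\alpha$, contradicting Lemma \ref{facet}.
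\qed

\medskip
In the planar computations we use a standard fact. Consider a random walk on $\Z$ with steps at most $1$, and let $T_j$ be its hitting time of $j\geq1$. By the strong Markov property, $\EE[s^{T_j};T_j<\infty]=\EE[s^{T_1};T_1<\infty]^j$.

\medskip
\noindent{\it Proof of Theorem \ref{planar}, part 1}

The event $X_j/j\in[e_1,z_{1/k}]$ requires that the first $j$ steps lie in $\{e_1,e_2\}$, which has probability $2^{-j}$. Given this, it is the event $Y_j\geq0$, for a walk with equally likely steps $1$ and $1-k$. For that walk and $s=1/2$, conditioning on the first step shows that $\EE[s^{T_1};T_1<\infty]=r_k$. Now \eqref{spitzer} with $I=[0,\infty)$ gives
$$
\exp(-\mu([e_1,z_{1/k}]))=1-\frac14-\frac{r_k^{k-1}}4=\frac{1-r_k}{4r_k} .
$$
The vertices of $\Oc_k$ are the symmetric images of $z_{1/k}$. By Lemma \ref{edge}, $\Oc_k\subseteq\K_h$ if and only if $h\geq\frac{1-r_k}{4r_k}$.

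Next let $G=\{y:y_1>1-1/k\}$. The walk $ke_1\cdot X_j-(k-1)j$ has steps $1$, $1-k$ and $1-2k$, with probabilities $\frac14$, $\frac12$ and $\frac14$. Its drift is negative, and conditioning on the first step shows that it hits $1$ with probability $\rho_k$. By \eqref{spitzer} with $I=(0,\infty)$ and $s=1$,
$$
\exp(-\mu(G))=1-\rho_k=\frac34-\frac{\rho_k^k(2+\rho_k^k)}4 .
$$
If $h\leq1-\rho_k$, then $\K_h\subseteq\Oc_k$, by Lemma \ref{openhalf} and symmetry. If $\K_h=\Oc_k$, then $h\leq1-\rho_k$, by Lemma \ref{facet}. This proves the equivalence.

Finally, $r_k$ and $\rho_k$ lie in $(0.25,0.3)$, so $2k\rho_k^k\leq0.36$ and
$$
\rho_k^k(2+\rho_k^k)=4^{-k}(1+\rho_k^k)^{2k}(2+\rho_k^k)\leq2.09\exp(0.36)\,4^{-k}<4^{1-k}<r_k^{k-1}.
$$
Hence the lower endpoint is smaller than the upper one. For $k\geq3$, both lie in $(7/10,3/4)$. For $k=2$, the lower endpoint is $(1+\sqrt3)/4<7/10$, and the upper one exceeds $7/10$.
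\qed

\medskip
\noindent{\it Proof of Theorem \ref{planar}, part 2}

Here $\K_h=\Oc_2$ by part 1, so the outer inclusion follows from \eqref{uleqv} and Lemma \ref{outer}. For the inner inclusion we apply Lemma \ref{front} to $u$, which does not require admissibility.

We claim that $\tau(x')\leq\tau(x)+2$ for each $x'=x+(\pm1,\pm1)$. If $x$ is not a tip, then both common neighbors of $x$ and $x'$ have $\tau\leq\tau(x)+1$, which is enough by \eqref{hd}. If $x$ is a tip, then by Lemma \ref{front}(2) one of them has $\tau=\tau(x)+1$ and is not a tip, which is enough by Lemma \ref{front}(1).

A site with $|x|_1$ even is reached from the origin in $|x|_\infty$ diagonal steps, so it has $\tau(x)\leq2|x|_\infty+1$. Every other site has such a neighbor of no larger norm. Hence $\tau(x)\leq2|x|_\infty+4$ for all $x$.
\qed

\medskip
\noindent{\it Proof of Theorem \ref{planar}, part 3}

The complement of $\Oc$ is the union of the symmetric images of $G=\{y:5y_1+y_2>3\}$. The walk $((5,1)\cdot X_j-3j)/2$ has equally likely steps $1$, $-1$, $-2$ and $-4$, so it hits $1$ with probability $\rho$. As in part 1, $\exp(-\mu(G))=1-\rho$. Thus $\K_h\subseteq\Oc$ for $h\leq1-\rho$, and $\K_h\neq\Oc$ for larger $h$.

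By the proof of part 1, $(\frac12,\frac12)\in\K_h$. We must still show that $p=(\frac35,0)$ lies in $\K_h$ for $h\geq5/7$. Let $H$ be a closed half-plane containing $p$. It contains an endpoint of every segment through $p$. If $0\in H$, then $\mu(H)=\infty$, so assume that $e_1\in H$. Since $\mu(\{e_1\})=\log\frac43$ and $\log\frac75-\log\frac43<\frac1{20}$, it suffices to find measure $\frac1{20}$ in $H\setminus\{e_1\}$.

Each of the points $(\frac12,\pm\frac12)$ has measure at least $\frac1{16}$, so assume that $H$ contains neither. As $p$ lies between $(\frac12,\pm\frac12)$ and $(\frac23,\mp\frac13)$, the half-plane contains both points $(\frac23,\pm\frac13)$. By convexity, it contains $x/k$ for the following endpoints $x$ of walks of length $k$:
\begin{itemize}
\item $x=(k-1,\pm1)$ with $k\geq3$, each reached by $k$ paths;
\item $x=(k-2,0)$ with $k\geq5$, reached by $k^2$ paths;
\item $x=(k-2,\pm2)$ with $k\geq6$, each reached by $\binom k2$ paths.
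\end{itemize}
Their contribution to $\mu(H)$ is
$$
2\sum_{k\geq3}4^{-k}+\sum_{k\geq5}k4^{-k}+\sum_{k\geq6}(k-1)4^{-k}=\frac1{24}+\frac1{144}+\frac1{576}=\frac{29}{576}>\frac1{20}.
$$

For $n=3$, the recursion \eqref{abS} gives
$$
a_2=\frac{20h+3}{16},\qquad a_3=\frac{84h+3}{64},\qquad S_2=\frac{300h+45}{64}.
$$
So $m=2$ and $S_2\geq4$ whenever $211/300\leq h<61/84$. This range contains $[5/7,1-\rho]$, because $\rho>0.274$.
\qed

\section{Open problems}\label{open}

\subsection{Smaller backgrounds}

By \eqref{uleqv} and Lemma \ref{outer}, $\K_h$ is an outer bound for every $h\in(0,1)$ and every $n$. Below $h_d$ we have no matching inner bound, because there a site with two parents need not make all its neighbors split. In particular, for $d\geq3$ we do not know whether a limiting shape exists for $1-\frac3{4d+2}\leq h<h_d$.

In the plane, our computation suggests that the square persists down to $(1+\sqrt3)/4=0.6830\ldots$. This number agrees with the explosive bound $0.683$ reported in \cite[Section 5]{FL}.

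\begin{conjecture}
For $d=2$, $(1+\sqrt3)/4<h<7/10$ and all large $n$, the limiting shape is $\Oc_2$.
\end{conjecture}

\subsection{Masses that are not admissible}

The example in the introduction shows that $u$ and $v$ can differ when $n$ is not admissible. By Theorem \ref{planar}, part 2, the limiting shape in that example is $\K_h$ nevertheless. Is this so for all $h_d\leq h<1-\frac1{2d}$ and all $n\geq2d(1-h)$?

\end{document}
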